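\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Norm}[1]{\Bigl\|#1\Bigr\|}

\begin{document}
\title[Asymptotically isometric copies of $l^1$]{A note on nonreflexive
subspaces of L-embedded spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pfitzner proved that every nonreflexive subspace of an L-embedded Banach
space contains an asymptotically isometric copy of $l^1$. We give a short
proof which rests on Goldstine's theorem and on the compactness of
finite-dimensional spheres. It needs neither weak sequential completeness
nor the theorems of Rosenthal and James.
\end{abstract}
\maketitle

Dowling and Lennard \cite{DL} found that nonreflexive subspaces of
$L^1[0,1]$ contain asymptotically isometric copies of $l^1$, and that such
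copies rule out the fixed point property. An isomorphic copy of $l^1$ need
not contain an asymptotically isometric one \cite{DJLT}, so the geometry of
the surrounding space matters. Pfitzner \cite[Cor.\ 4]{Pf} showed that
$L^1[0,1]$ may be replaced by any L-embedded space. (Definitions follow
below.)

His proof has three stages. First, weak sequential completeness of
L-embedded spaces and the theorems of Eberlein--\v{S}muljan, Rosenthal and
James produce an almost isometric $l^1$-basis in the given subspace $Y$.
Next, a quantitative form of a criterion of Li shows that the $w^*$-cluster
points of this basis lie in the singular part of the bidual. Finally, an
induction adapted from Godefroy \cite[IV.2.5]{HWW} extracts the required
sequence \cite[Th.\ 2]{Pf}.

The first two stages serve to find a singular element in $Y^{\bot\bot}$, and
the point of this note is that they can be omitted. After one suitable
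vector has been adjoined to $Y$, such an element is there by the very
definition of an L-embedded space. We extract the sequence in the enlarged
space and return to $Y$ with blocks of length two. The extraction itself
becomes shorter when the induction hypothesis is a strict inequality, for
then no error terms have to be carried along.

Several ingredients have precedents. The idea of the extraction is
Godefroy's. Kalenda, Pfitzner and Spurn\'y \cite[proof of Th.\ 1]{KPS}
subtract from a point of the bidual its component in the space before
running Godefroy's argument, and obtain isomorphic $l^1$-estimates in this
way. As far as we recall (we did not have the text at hand), such a
translation also underlies the fixed point result for convex subsets of
L-embedded spaces in \cite{DJP}. L\"ucking obtained a closely related
property, thickness two, for nonreflexive subspaces of L-embedded spaces
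\cite[Th.\ 3.2]{Lu2}, relying on part of the proof of \cite[IV.2.7]{HWW}.
In \cite{Lu1} he studied how this property passes to large subspaces; our
passage to a hyperplane is an elementary step of that kind.
\medskip

Let $(x_n)$ be a sequence in the closed unit ball $B_X$ of a Banach space
$X$. It \emph{spans $l^1$ asymptotically isometrically}, or briefly
\emph{asymptotically}, if for some null sequence $(\delta_n)$ in $[0,1[$
\begin{equation}\label{asy}
\sum_n(1-\delta_n)|\alpha_n|\le\Norm{\sum_n\alpha_nx_n}\le\sum_n|\alpha_n|
\qquad\text{for all }(\alpha_n)\in l^1 .
\end{equation}
The upper estimate is automatic, and the lower one need only be checked on
finite sums. The sequence \emph{spans $l^1$ almost isometrically} if for
some null sequence $(\eta_m)$ in $[0,1[$ one has
$\norm{\sum_{n\ge m}\alpha_nx_n}\ge(1-\eta_m)\sum_{n\ge m}|\alpha_n|$ for
all $m$ and all $(\alpha_n)\in l^1$.

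A space \emph{fails the fixed point property} if one of its nonempty closed
bounded convex subsets has a self-map $f$ without fixed points such that
$\norm{f(v)-f(w)}<\norm{v-w}$ whenever $v\ne w$.

The space $X$ is \emph{L-embedded} if $X''=X\oplus_1X_s$ for some subspace
$X_s$ of its bidual, the singular part. Preduals of von Neumann algebras and
the Hardy space $H^1$ are examples; see \cite[Ch.\ IV]{HWW}. Each $s\in X_s$
of norm one satisfies
\begin{equation}\label{orth}
\norm{x+\alpha s}=\norm{x}+|\alpha|
\qquad\text{for all $x\in X$ and all scalars $\alpha$.}
\end{equation}

Scalars are real or complex, and subspaces are closed. For a subspace $Z$ of
$X$ we identify $Z''$ with $Z^{\bot\bot}\subset X''$ as usual. Then
$Z^{\bot\bot}\cap X=Z$, and Goldstine's theorem says that each point of the
unit ball of $Z^{\bot\bot}$ is the $w^*$-limit of a net in $B_Z$. We also
use the tube lemma of general topology: if $S$ is compact and an open subset
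of $S\times T$ contains $S\times\{t\}$, then it contains $S\times U$ for
some neighbourhood $U$ of $t$.
\medskip

We begin with the extraction. The following lemma contains
\cite[Th.\ 2]{Pf}.

\begin{lemma}\label{extract}
Let $X$ be a Banach space and let $(x_\gamma)$ be a net in $B_X$ with a
$w^*$-cluster point $s\in X''$ that satisfies \eqref{orth}. For every
sequence $(\delta_n)$ in $]0,1[$ there are indices
$\gamma_1\preceq\gamma_2\preceq\cdots$ such that $(x_{\gamma_n})$ satisfies
\eqref{asy}.
\end{lemma}

\begin{proof}
We choose the indices successively so that
\begin{equation}\label{strict}
\Norm{\sum_{i\le n}\alpha_ix_{\gamma_i}}>\sum_{i\le n}(1-\delta_i)|\alpha_i|
\qquad\text{whenever }(\alpha_1,\dots,\alpha_n)\ne0 .
\end{equation}
Let $n\ge1$ and suppose that this has been done up to $n-1$; for $n=1$
nothing is assumed. Let $S$ be the unit sphere of $l^1_n$. The function
\[
\varphi(\alpha,u)=\Norm{\sum_{i<n}\alpha_ix_{\gamma_i}+\alpha_nu}
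-\sum_{i\le n}(1-\delta_i)|\alpha_i|
\]
is lower semicontinuous on $S\times(X'',w^*)$, because the vector operations
are $w^*$-continuous and the norm is $w^*$-lower semicontinuous. By
\eqref{orth},
\[
\varphi(\alpha,s)=\Bigl(\Norm{\sum_{i<n}\alpha_ix_{\gamma_i}}
-\sum_{i<n}(1-\delta_i)|\alpha_i|\Bigr)+\delta_n|\alpha_n| .
\]
By the induction hypothesis both summands are nonnegative, and at least one
is positive since $\alpha\ne0$. Thus the open set $\{\varphi>0\}$ contains
$S\times\{s\}$. By the tube lemma it contains $S\times U$ for some
$w^*$-neighbourhood $U$ of $s$. Choose $\gamma_n$, beyond the preceding
indices, with $x_{\gamma_n}\in U$. Then \eqref{strict} holds on $S$, and by
homogeneity for all $\alpha\neq0$.
\end{proof}

\begin{theorem}[Pfitzner]\label{main}
Let $Y$ be a nonreflexive subspace of an L-embedded Banach space $X$. For
every sequence $(\delta_n)$ in $]0,1[$ there is a sequence in $B_Y$ that
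satisfies \eqref{asy}. In particular, $Y$ contains an asymptotically
isometric copy of $l^1$.
\end{theorem}

\begin{proof}
Take $u\in Y^{\bot\bot}\setminus Y$ and write $u=x+s$ with $x\in X$ and
$s\in X_s$. Since $Y^{\bot\bot}\cap X=Y$ we have $s\ne0$, and after scaling
$u$ we may assume $\norm{s}=1$. Let $Z$ be the span of $Y$ and $x$. Then
$s=u-x\in Z^{\bot\bot}$, so by Goldstine's theorem $s$ is the $w^*$-limit of
a net in $B_Z$. Apply Lemma \ref{extract} to this net and to the numbers
$\delta_1,\delta_1,\delta_2,\delta_2,\dots$, and call the resulting sequence
$(z_n)$.

As $\dim Z/Y\le1$, the vectors $z_{2n-1}$ and $z_{2n}$ are linearly
dependent modulo $Y$. Hence there are scalars $\lambda_n,\mu_n$ with
\[
|\lambda_n|+|\mu_n|=1\qquad\text{and}\qquad
y_n=\lambda_nz_{2n-1}+\mu_nz_{2n}\in Y .
\]
Then $\norm{y_n}\le1$, and for all $(\alpha_n)\in l^1$
\[
\Norm{\sum_n\alpha_ny_n}
\ge\sum_n(1-\delta_n)\bigl(|\alpha_n\lambda_n|+|\alpha_n\mu_n|\bigr)
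=\sum_n(1-\delta_n)|\alpha_n| .\qedhere
\]
\end{proof}

To see the argument at work, let $Y\subset l^1$ be the hyperplane of
sequences with sum zero, and let $u$ be a $w^*$-cluster point of
$(e_n-e_1)$, where $(e_n)$ is the unit vector basis. Here $x=-e_1$ is not in
$Y$, so $s$ is not in $Y^{\bot\bot}$. We have $Z=l^1$, and the choice
$z_n=e_n$ leads to $y_n=(e_{2n-1}-e_{2n})/2$.
\medskip

The remaining assertion of \cite[Cor.\ 4]{Pf} follows by the shift argument
of Dowling and Lennard \cite{DL}, which we include for completeness.

\begin{corollary}\label{fpp}
If a subspace $Y$ of an L-embedded Banach space is not reflexive, then it
fails the fixed point property.
\end{corollary}

\begin{proof}
Put $c_n=1+1/n$, choose $\delta_n>0$ with $(1-\delta_n)c_n>c_{n+1}$, and
take $(y_n)$ from Theorem \ref{main}. The map $Jt=\sum_nt_nc_ny_n$ embeds
$l^1$ isomorphically into $Y$. Therefore
$C=\{Jt: t_n\ge0,\ \sum_nt_n=1\}$ is nonempty, closed, bounded and convex.
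Define $f:C\to C$ by $f(Jt)=J(0,t_1,t_2,\dots)$. A fixed point would have
$0=t_1=t_2=\cdots$, which is impossible in $C$. For distinct $Jt,Jt'\in C$,
\[
\norm{f(Jt)-f(Jt')}\le\sum_nc_{n+1}|t_n-t'_n|
<\sum_n(1-\delta_n)c_n|t_n-t'_n|\le\norm{Jt-Jt'} .\qedhere
\]
\end{proof}

In \cite{Pf} the theorem is derived from a statement about subsequences
\cite[Cor.\ 3]{Pf}. We did not need that statement, but it too can be had
without Li's criterion. The distance estimate that takes the place of the
criterion is known \cite[Lem.\ 5]{KPS}; we prove it by separation.

\begin{corollary}\label{subseq}
If $(x_n)$ spans $l^1$ almost isometrically in an L-embedded Banach space
$X$, then some subsequence of $(x_n)$ spans $l^1$ asymptotically.
\end{corollary}

\begin{proof}
Let $x+s$, with $x\in X$ and $s\in X_s$, be a $w^*$-cluster point of
$(x_n)$, and let $r>\norm{s}$. For each $m$ the convex hull $C_m$ of
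$\{x_n-x: n\ge m\}$ contains a vector of norm less than $r$. Otherwise the
Hahn--Banach theorem would give $x'\in X'$ of norm one with
$\operatorname{Re}x'\ge r$ on $C_m$, whence $\operatorname{Re}s(x')\ge r$.

Take such a vector $v\in C_m$, and another one $w\in C_k$, where $k$ exceeds
all indices used in $v$. In $v-w$ the vector $x$ cancels, leaving a
combination of the $x_n$, $n\ge m$, whose coefficients have $l^1$-norm $2$.
Hence $2(1-\eta_m)\le\norm{v-w}<2r$. Letting $m\to\infty$ and
$r\to\norm{s}$ we get $\norm{s}\ge1$. Since
$\norm{x}+\norm{s}=\norm{x+s}\le1$, this forces $x=0$ and $\norm{s}=1$.

Now apply Lemma \ref{extract} to $(x_n)$ with a null sequence $(\delta_n)$.
The vectors selected are linearly independent, so their indices increase
strictly.
\end{proof}

The proof of Theorem \ref{main} uses L-embeddedness only to find one element
of $Y^{\bot\bot}+X$ that satisfies \eqref{orth}. Theorem \ref{main} and
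Corollary \ref{fpp} therefore hold for a subspace $Y$ of an arbitrary Banach
space $X$ as soon as such an element exists. The companion result on $c_0$
and M-embedded spaces \cite[Prop.\ 6]{Pf} has a separate, direct proof by
local reflexivity and is not treated here.

\end{document}
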